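\documentclass[12pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{co}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbT}{{\mathbb T}}

\begin{document}

\title{Periodicity of integral arrangements modulo positive integers
via the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kamiya, Takemura and Terao proved that the complement of a central
integral arrangement modulo $q$ is counted by a monic quasi-polynomial
whose coefficients are integers depending only on $\gcd\{\rho_0,q\}$,
where $\rho_0$ is the lcm period. We prove this by adding one hyperplane
at a time. Each step applies the Euclidean algorithm to a linear form and
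solves an equation in one unknown over $\bbQ/\bbZ$. No step depends on
$q$, and the resulting formula has no cancellation. The same construction
shows that $\rho_0$ is the minimum period, identifies the characteristic
polynomial, and gives the periodicity of the intersection lattices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Finitely many nonzero integral linear forms in $m$ variables define a
central arrangement $\calA$ in $\bbR^m$. Read modulo a positive integer
$q$, they define an arrangement $\calA_q$ of subgroups of $\bbZ_q^m$,
where $\bbZ_q=\bbZ/q\bbZ$. Let $M(\calA_q)$ be its complement. The main
theorem of Kamiya, Takemura and Terao \cite[Thm.~2.4]{ktt} says that, for
all $q\in\bbZ_{>0}$, the number $|M(\calA_q)|$ is given by a monic
quasi-polynomial of degree $m$ whose coefficients are integers depending
only on $\gcd\{\rho_0,q\}$. Here $\rho_0$ is an explicit integer, now
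called the lcm period. The purpose of this paper is to give a simpler
proof.

The standard proof is the first of the two in \cite{ktt}. It expands
$|M(\calA_q)|$ over all subsets of the hyperplanes, diagonalizes the matrix
of each subset, counts its kernel modulo $q$ by a product of greatest
common divisors, and then compares elementary divisors to remove the large
subsets from the period. The versions of Br\"and\'en and Moci \cite{bm}
and of Liu, Tran and Yoshinaga \cite{lty} express this computation through
the structure of finitely generated abelian groups. The second proof in
\cite{ktt} uses the Ehrhart theory and yields a weaker statement.

We regard all the groups $\bbZ_q^m$ as subgroups of $(\bbQ/\bbZ)^m$. There,
imposing a linear equation amounts to fixing one more coordinate, in
finitely many ways. So the only sets we ever count are those in which some
coordinates are fixed and the others are free. No kernel modulo $q$ has to
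be computed, and the Smith normal form is needed only to read the
definitions of the constants $\rho_0$ and $q_0$ of \cite{ktt}. Moreover,
each coefficient appears, up to sign, as the number of entries dividing $q$
in a fixed list of divisors of $\rho_0$. This makes it easy to see that
$\rho_0$ is the minimum period, which the alternating sum over subsets
conceals. That fact remained open until the work of Higashitani, Tran and
Yoshinaga \cite[Thm.~1.2]{hty}.

The theorems below are known, and so are the ideas that we combine.
Counting torsion points of a torus outside an arrangement goes back to
Ehrenborg, Readdy and Slone \cite{ers} and Lawrence \cite{law}. Our layers
are the sets of torsion points of the usual layers of a toric arrangement
\cite{dcp,moc}. Our induction is a form of deletion and restriction, which
Chen and Wang \cite{cw} and Tran \cite{tra} applied to these
quasi-polynomials. Their restrictions lead to groups with torsion, whereas
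we split each restriction into translates of a torus. The closest earlier
work is that of Tran and Yoshinaga \cite[\S4.2]{ty}, on which \cite{hty}
is based. They write $|M(\calA_q)|$ as a sum of M\"obius values over
layers, and our formula \eqref{eq:count} is a version of theirs with
repetitions in place of M\"obius values. They deduce it from the subset
expansion. We obtain it directly and read off the theorem from it.

For general facts on arrangements, see \cite{ort,sta}. The only one we use
is Whitney's theorem, and only in Section \ref{subsec:char}.

The paper is arranged as follows. After fixing the notation, we prove the
main theorem in Section \ref{subsec:euclid}. The remaining sections are
consequences of that proof. They treat the minimum period (Section
\ref{subsec:min}), the characteristic polynomial of $\calA$ (Section
\ref{subsec:char}) and the intersection lattices (Section
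\ref{sec:lattice}). The last two do without Dirichlet's theorem and the
duality for $\bbZ_q$-modules, which are used for them in \cite{ktt}.

\subsection{Setup and notation}
\label{subsec:setup}

By a {\it form} we mean a linear form in $x=(x_1,\dots,x_m)$ with integral
coefficients. A {\it coordinate system} is a $\bbZ$-basis $y_1,\dots,y_m$
of the group of forms. Fix an $m\times n$ integer matrix
$C=(c_1,\dots,c_n)$ with nonzero columns, where $m,n\ge1$, and put
$\alpha_j(x)=xc_j$. Let
\[
H_j\subseteq\bbR^m,\qquad H_{j,q}\subseteq\bbZ_q^m,\qquad
K_j\subseteq\bbT:=(\bbQ/\bbZ)^m
\]
be the zero sets of $\alpha_j$. Thus $\calA=\{H_j\}$,
$\calA_q=\{H_{j,q}\}$ and
$M(\calA_q)=\bbZ_q^m\setminus\bigcup_jH_{j,q}$. For
$J\subseteq\{1,\dots,n\}$, the intersections over $j\in J$ are written
$H_J$, $H_{J,q}$ and $K_J$, the empty intersection being the whole space.
We borrow from \cite{ktt} the example
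\begin{equation}
\label{eq:example}
\alpha_1=x_1-x_2,\qquad \alpha_2=x_1+x_2,\qquad \alpha_3=-2x_1+x_2 .
\end{equation}

For $X\subseteq\bbT$, let $I_X$ be its indicator function and put
$X[q]:=\{x\in X: qx=0\}$. The map $x\mapsto x/q$ identifies $\bbZ_q^m$
with $\bbT[q]$ and $H_{J,q}$ with $K_J[q]$. Every coordinate system gives
a group isomorphism $\bbT\to(\bbQ/\bbZ)^m$.

A function on $\bbZ_{>0}$ is a {\it quasi-polynomial with a period} $p$ if
it agrees with a polynomial on each residue class modulo $p$. For
$J\ne\emptyset$, let $C_J$ be the submatrix with columns $c_j$, $j\in J$.
Let $S_JC_JT_J$ be its Smith normal form, with $S_J,T_J$ unimodular and
nonzero diagonal entries $e_1|\cdots|e_\ell$, and put $e(J):=e_\ell$. The
{\it lcm period} is
\[
\rho_0:={\rm lcm}\{e(J): 1\le|J|\le\min\{m,n\}\}.
\]
This is just a least common denominator. Namely, a positive integer $p$ is
a multiple of $\rho_0$ if and only if the following holds for every $J$:
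\begin{equation}
\label{eq:denominator}
\text{if $\lambda$ is a form in }\sum_{j\in J}\bbQ\alpha_j,
\quad\text{then}\quad p\lambda\in\sum_{j\in J}\bbZ\alpha_j .
\end{equation}
Indeed, in a suitable coordinate system $\sum_{j\in J}\bbZ\alpha_j$ has
the basis $e_1y_1,\dots,e_\ell y_\ell$, so \eqref{eq:denominator} says
that $e(J)\mid p$. It suffices to test the sets with $|J|\le m$, because
$\lambda$ lies in the rational span of at most $m$ of the $\alpha_j$,
$j\in J$.

\section{Characteristic quasi-polynomial}
\label{sec:quasi}

\subsection{Via the Euclidean algorithm}
\label{subsec:euclid}

Call $X\subseteq\bbT$ a {\it layer} of rank $r=r(X)$ if, in some
coordinate system,
\begin{equation}
\label{eq:layer}
X=\{y_1=b_1,\ \dots,\ y_r=b_r\},\qquad b_1,\dots,b_r\in\bbQ/\bbZ,
\end{equation}
and $y_1,\dots,y_r$ are rational combinations of those $\alpha_j$ which
vanish on $X$. The only layer of rank $0$ is $\bbT$. Let $o(X)$ be the
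order of $(b_1,\dots,b_r)$ in $(\bbQ/\bbZ)^r$. The other $m-r$ coordinates
are free on $X$, so
\begin{equation}
\label{eq:points}
|X[q]|=
\begin{cases}
q^{m-r(X)} & \text{if } o(X)\mid q,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
In particular, $r(X)$ and $o(X)$ do not depend on the coordinates. By
\eqref{eq:denominator}, the forms $\rho_0y_1,\dots,\rho_0y_r$ vanish on
$X$, that is,
\begin{equation}
\label{eq:order}
o(X)\mid\rho_0 .
\end{equation}

\begin{lm}
\label{lm:cut}
If $X$ is a layer of rank $r$ and $X\not\subseteq K_j$, then $X\cap K_j$
is a finite, possibly empty, disjoint union of layers of rank $r+1$.
\end{lm}

\begin{proof}
Write $X$ as in \eqref{eq:layer} and run the Euclidean algorithm on the
coefficients of $y_{r+1},\dots,y_m$ in $\alpha_j$. Each step
$ay+a'y'=(a-ka')y+a'(y'+ky)$ changes only these free coordinates. We may
therefore assume that
\begin{equation}
\label{eq:euclid}
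\alpha_j=a_1y_1+\dots+a_ry_r+gy_{r+1},
\end{equation}
where the last term is absent, and $g:=0$, if $r=m$. On $X$ we have
$\alpha_j=b+gy_{r+1}$ with $b=\sum a_ib_i$. If $g=0$, then $b\ne0$ by
assumption, and $X\cap K_j$ is empty. If $g\ne0$, the equation
$b+gy_{r+1}=0$ has $|g|$ solutions in $\bbQ/\bbZ$. Fixing $y_{r+1}$ at
each of them partitions $X\cap K_j$. The parts are layers, since
$\alpha_j$ vanishes on them and $y_{r+1}$ is a rational combination of
$\alpha_j,y_1,\dots,y_r$.
\end{proof}

We now build a list of layers, with repetitions allowed. Start from the
single entry $\bbT$. At step $j=1,\dots,n$, treat each entry $X$ present
at the start of the step as follows:
\begin{quote}
If $X\subseteq K_j$, discard $X$. Otherwise keep $X$, and append the
layers $Y$ into which Lemma \ref{lm:cut} divides $X\cap K_j$.
\end{quote}
The product $I_X(1-I_{K_j})$ equals $0$ in the first case and
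$I_X-\sum_YI_Y$ in the second. Hence step $j$ multiplies the sum of
$(-1)^{r(X)}I_X$ over the list by $1-I_{K_j}$, and the final list $\calF$
satisfies
\[
\prod_{j=1}^n(1-I_{K_j})=\sum_{X\in\calF}(-1)^{r(X)}I_X .
\]
Summing over $\bbT[q]$ and using \eqref{eq:points}, we get
\begin{equation}
\label{eq:count}
|M(\calA_q)|=\sum_{r=0}^m(-1)^rw_r(q)\,q^{m-r},\qquad q\in\bbZ_{>0},
\end{equation}
where $w_r(q)$ is the number of entries $X$ of $\calF$ with $r(X)=r$ and
$o(X)\mid q$. A nonzero form does not vanish identically on $\bbT$, so
$\bbT$ is never discarded and $w_0(q)=1$. By \eqref{eq:order},
$w_r(q)=w_r(\gcd\{\rho_0,q\})$. This proves the main theorem.

\begin{theorem}[{\cite[Thm.~2.4]{ktt}}]
\label{thm:main}
On all of $\bbZ_{>0}$, the count $|M(\calA_q)|$ is a monic
quasi-polynomial of degree $m$, and $\rho_0$ is a period. Its coefficients
are integers determined by $\gcd\{\rho_0,q\}$.
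\end{theorem}

The inequalities $0\le w_r(q')\le w_r(q)$ for $q'\mid q$, due to Chen and
Wang \cite[Thm.~1.2]{cw}, are also evident from the definition of $w_r$.

In the example \eqref{eq:example}, the list after two steps consists of
$\bbT$, $K_1$, $K_2$ and the points $(0,0)$ and $(\frac12,\frac12)$. The
third step discards $(0,0)$. It appends $K_3$, the point $(0,0)$ of
$K_1\cap K_3$, and the points $(0,0)$, $(\frac13,\frac23)$,
$(\frac23,\frac13)$ of $K_2\cap K_3$. Thus
$|M(\calA_q)|=q^2-3q+w_2(q)$, where $w_2(q)$ counts the entries of
$(1,1,2,3,3)$ that divide $q$. This number is $2,3,4,5$ for
$\gcd\{6,q\}=1,2,3,6$, respectively, as found in \cite{ktt}.

\subsection{The minimum period}
\label{subsec:min}

The rest of the paper uses one further property of layers.

\begin{lm}
\label{lm:constant}
Let $X$ be the layer \eqref{eq:layer}. The forms vanishing on $X$ have the
same rational span as $y_1,\dots,y_r$, and every form in this span is
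constant on $X$.
\end{lm}

\begin{proof}
A form is constant on $X$ if and only if it involves none of the free
coordinates $y_{r+1},\dots,y_m$. This gives the second assertion and one
inclusion of spans. The other inclusion is part of the definition of a
layer.
\end{proof}

\begin{theorem}[{\cite[Thm.~1.2]{hty}}]
\label{thm:min}
Every period $p$ of $|M(\calA_q)|$ is a multiple of $\rho_0$.
\end{theorem}

\begin{proof}
A single polynomial gives $|M(\calA_q)|$ for all multiples $q$ of $p$.
Infinitely many of these are congruent to $p$ modulo $\rho_0$, and
infinitely many are congruent to $0$. So \eqref{eq:count} gives
$w_r(p)=w_r(\rho_0)$ for all $r$. As $w_r(\rho_0)$ counts all entries of
rank $r$, every $X\in\calF$ has $o(X)\mid p$, that is,
$X[p]\ne\emptyset$. This holds however the hyperplanes are numbered.

We verify \eqref{eq:denominator}. Let $\lambda=\sum_{j\in J}u_j\alpha_j$
be a form, with $u_j\in\bbQ$. Shrinking $J$, we may assume that these
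$\alpha_j$ are linearly independent. Number the hyperplanes so that those
in $J$ come last. After $i$ of them have been treated, the intersection of
the corresponding $K_j$ is a union of entries of rank $i$. This is true
for $i=0$, as $\bbT$ is never discarded. It passes from $i$ to $i+1$
because, by Lemma \ref{lm:constant}, $i+1$ independent forms cannot vanish
on a layer of rank $i$. Hence $K_J$ is a union of entries of $\calF$.

On each of these entries $\lambda$ is constant, and each contains a point
killed by $p$. Therefore $p\lambda$ vanishes on $K_J$. Given $k\in J$,
choose $x\in\bbQ^m$ with $\alpha_k(x)=1$ and $\alpha_j(x)=0$ for the other
$j\in J$. The class of $x$ lies in $K_J$, so $pu_k=p\lambda(x)\in\bbZ$.
\end{proof}

\subsection{Characteristic polynomial of the real arrangement}
\label{subsec:char}

Whitney's theorem \cite[Thm.~2.4]{sta} states that the characteristic
polynomial of the central arrangement $\calA$ is
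\[
\chi(\calA,t)=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}t^{\dim H_J}.
\]
Repeating a hyperplane does not change this sum.

\begin{theorem}[{\cite[Thm.~2.5]{ktt}}]
If $q$ is coprime to some period of $|M(\calA_q)|$, then
$|M(\calA_q)|=\chi(\calA,q)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:min}, $q$ is coprime to $\rho_0$. So the entries
counted in \eqref{eq:count} are those with $o(X)=1$, that is, those
containing $0$. To such a layer attach the subspace
$X_\bbR=\{y_1=\dots=y_r=0\}$ of $\bbR^m$, which is well defined by Lemma
\ref{lm:constant}. We follow the formal sum $\sum(-1)^{r(X)}[X_\bbR]$ over
the entries containing $0$ as the list is built.

Consider such an entry $X$ at step $j$, and write $\alpha_j$ as in
\eqref{eq:euclid}. If $g=0$, then $X$ is discarded and
$X_\bbR\cap H_j=X_\bbR$. If $g\ne0$, then $X$ is kept, exactly one of the
appended layers $Y$ contains $0$, and $Y_\bbR=X_\bbR\cap H_j$. Entries not
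containing $0$ produce no entry containing $0$. Thus step $j$ acts on the
formal sum by the linear map $[W]\mapsto[W]-[W\cap H_j]$. Starting from
$[\bbR^m]$, we end with $\sum_J(-1)^{|J|}[H_J]$. Now replace each $[W]$ by
$q^{\dim W}$.
\end{proof}

\section{Periodicity of the intersection lattice}
\label{sec:lattice}

Let $L_q$ be the set of all $H_{J,q}$, ordered by reverse inclusion. The
example \eqref{eq:example} shows how the layers control $L_q$. The set
$K_{\{1,2\}}$ consists of $(0,0)$, which lies in $K_3$, and
$(\frac12,\frac12)$, which does not. Hence
$H_{\{1,2\},q}\subseteq H_{3,q}$ exactly when $q$ is odd.

We use the same threshold as \cite{ktt}. Let $q_0$ be the least integer
such that, for each nonempty $J$, the matrix $S_J$ can be chosen with all
entries of $S_JC$ and of $C$ at most $q_0$ in absolute value.

\begin{theorem}
\label{thm:lattice}
Let $q>q_0$, and let $q'$ be a positive integer with
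$\gcd\{\rho_0,q'\}\mid q$. Then, for all $J$ and $j$, the inclusion
$H_{J,q}\subseteq H_{j,q}$ implies $H_{J,q'}\subseteq H_{j,q'}$.
\end{theorem}

\begin{proof}
Suppose $H_{J,q}\subseteq H_{j,q}$. Choose $S_J$ as in the definition of
$q_0$, and let $S_\emptyset$ be the identity matrix. The last $\dim H_J$
rows of $S_J$ form a basis of $H_J$. Each such row $s$ reduces to a point
of $H_{J,q}$, so $q\mid sc_j$. Since $|sc_j|\le q_0<q$, we get $sc_j=0$.
Thus $H_J\subseteq H_j$, and $\alpha_j$ is a rational combination of the
$\alpha_i$, $i\in J$.

Let $x\in K_J[q']$. By repeated use of Lemma \ref{lm:cut}, $K_J$ is a
union of layers; let $X$ be one containing $x$. By \eqref{eq:points} and
\eqref{eq:order}, $o(X)$ divides $\gcd\{\rho_0,q'\}$, and hence $q$. So
$X$ contains a point of $K_J[q]$, at which $\alpha_j$ vanishes. By Lemma
\ref{lm:constant}, $\alpha_j$ is constant on $X$. Therefore
$\alpha_j(x)=0$.
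\end{proof}

\begin{co}[{\cite[Thm.~3.1, Cor.~3.3, Prop.~3.4]{ktt}}]
Let $q,q'>q_0$. If $\gcd\{\rho_0,q'\}$ divides $\gcd\{\rho_0,q\}$, then
$H_{I,q}=H_{J,q}$ implies $H_{I,q'}=H_{J,q'}$. If the two greatest common
divisors are equal, then
\[
H_{J,q}\subseteq H_{j,q}\iff H_{J,q'}\subseteq H_{j,q'}
\]
for all $J$ and $j$, and $H_{J,q}\mapsto H_{J,q'}$ is an isomorphism
$L_q\simeq L_{q'}$. In particular, $L_{q+\rho_0}\simeq L_q$ for $q>q_0$.
\end{co}

\begin{proof}
The inclusion $H_{J,q}\subseteq H_{I,q}$ means that
$H_{J,q}\subseteq H_{i,q}$ for all $i\in I$. By Theorem
\ref{thm:lattice}, every such inclusion passes from $q$ to $q'$. When the
greatest common divisors are equal, it also passes from $q'$ to $q$.
\end{proof}

\end{document}
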